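\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Lower bounds in Isbell's conjecture]{Polynomial lower bounds in Isbell's conjecture and covering subgroups of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Isbell's conjecture, in the form given by Cameron, Frankl and Kantor, predicts that if a transitive group of degree $p^ab$ has no derangement of $p$-power order, then $a$ is bounded in terms of $b$. The best examples in the literature have $a$ of order $(\log b)^2$. We construct soluble examples with $a\geq b^{1/5-o(1)}$, in which the prime $p$ grows with $b$. For every fixed prime $p$, we use generic matrices to obtain a lower bound of the same strength in the $p$-group case of the Neumann--Praeger conjecture: a normal $p$-subgroup of index at most $n$ can be covered by the conjugates of a subgroup whose index is at least $\exp(n^\alpha)$, with $\alpha>0$ absolute. We do not decide either conjecture.
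\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a finite group acting transitively on a set with more than one element. A \textbf{derangement} is an element of $G$ with no fixed point. Jordan showed that derangements always exist, and Fein, Kantor and Schacher \cite{FKS} showed that one of them has prime power order. For a prime $p$, we call a derangement of $p$-power order a \textbf{$p$-derangement}.

A prime may divide the degree without there being a $p$-derangement. In his work on symmetric games \cite{Isbell}, Isbell conjectured for $p=2$ that this cannot happen once the power of $p$ is large compared with the rest of the degree. Cameron, Frankl and Kantor \cite{CFK} extended the conjecture to all primes.

To state it, let $p\nmid b$. Following \cite{CER}, we write $m_p(b)$ for the least positive integer $m$ such that, for all $a\geq m$, every transitive group of degree $p^ab$ has a $p$-derangement. If there is no such integer, we put $m_p(b)=\infty$. Finally, we set
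\[ M(b):=\sup_{p\nmid b}m_p(b). \]
Since $m_p(b)=1$ for $p>b$ (Lemma~\ref{largep}), the conjecture for all primes together takes the following form.

\begin{conjecture}[Isbell; Cameron, Frankl and Kantor]\label{Isb}
$M(b)$ is finite for every $b$.
\end{conjecture}

Harper's survey \cite{Harper} describes its present status. Lower bounds are studied by Cameron, Ellis and Raynaud in \cite{CER}, where covering subspaces are used to obtain bounds of order $\log b$. The strongest bound we have found in the literature comes from Spiga's thesis \cite{Spiga}; we quote it from \cite[\S3]{CER}.

\begin{proposition}[Spiga]\label{Spi}
Let $r\neq p$ be a prime not dividing $p^k-1$. Then
\[ m_p\left(\frac{p^{kr}-1}{p^k-1}\right)\geq k(r-1)^2+1. \]
\end{proposition}

However $p$, $k$ and $r$ are chosen, the right-hand side is at most $(\log_2b)^2+1$, where $b$ is the argument on the left. This raises the following question.

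\begin{question}\label{Q1}
Is $M(b)$ bounded by a polynomial in $\log b$?
\end{question}

Our first result shows that it is not. We write $\tau(n)$ for the number of divisors of~$n$.

\begin{theorem}\label{Thm1}
For every odd prime $p$ there is a soluble transitive group with no $p$-derangement whose degree is $p^{p+1}b$, where $p\nmid b$ and
\[ b<64\,p^5\,\tau(p-1)^2. \]
Consequently, for every $\varepsilon>0$ and all sufficiently large $B$,
\[ \max_{b\leq B}M(b)\geq B^{1/5-\varepsilon}. \]
\end{theorem}

The proof, given in Section~\ref{sec:pf1}, combines two known ingredients. One is the existence of large $p$-groups with very few conjugacy classes, which goes back to Kov\'acs and Leedham-Green \cite{KLG}. The other is a pigeonhole argument for diagonal actions, familiar from the study of covering subgroups (compare \cite{Praeger}).

In Theorem~\ref{Thm1} the prime grows with $b$. For a fixed prime we consider a closely related problem. Let $P$ be a normal subgroup of a finite group $A$. A subgroup $U$ of $P$ is \textbf{$A$-covering} if $P$ is the union of the $A$-conjugates of $U$; equivalently, if $P$ contains no derangement of $A/U$.

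\begin{conjecture}[Neumann and Praeger, Conjecture 4.3 in \cite{Praeger}]\label{NP}
If $U$ is an $A$-covering subgroup of $P$, then $|P:U|$ is bounded in terms of $|A:P|$.
\end{conjecture}

Praeger \cite{Praeger} proved this when $U$ is maximal in $P$. There is also a bound which depends in addition on the length of an $A$-chief series of $P$; see Fusari, Harper and Spiga \cite{FHS}. We are concerned only with the case where $P$ is a $p$-group, for which we know neither a proof nor a counterexample. The examples behind Proposition~\ref{Spi} are of this kind, and in them $\log|P:U|$ is at most quadratic in $\log|A:P|$. We show that $\log|P:U|$ can be as large as a power of $|A:P|$.

\begin{theorem}\label{Thm2}
Fix a prime $p$. Put $\alpha=1/80$ if $p$ is odd, and $\alpha=1/405$ if $p=2$. For every sufficiently large $n$ there are a finite group $A$, a normal $p$-subgroup $P$ of $A$, and an $A$-covering subgroup $U$ of $P$, such that
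\[ |A:P|\leq n \qquad\text{and}\qquad |P:U|\geq\exp(n^{\alpha}). \]
\end{theorem}

This is proved in Sections~\ref{sec:group} and~\ref{sec:fixed}. The elements of $P$ are noncommutative polynomials, and a fixed point is an eigenline of a matrix at which such a polynomial is evaluated. Generic matrices generate a division algebra, as in Amitsur's construction \cite{Amitsur}, and so the relevant characteristic polynomial is absolutely irreducible. A point count over a finite field then produces the eigenline.

Recall that two finite extensions of a number field $k$ are \textbf{Kronecker equivalent} over $k$ if, up to finitely many exceptions, the same primes of $k$ have a factor of residue degree one in each (see \cite{Jehne}).

\begin{corollary}\label{Cor}
Let $p$ and $\alpha$ be as in Theorem~\ref{Thm2}. For every sufficiently large $n$ there are number fields $k\subset K\subset L$ such that
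\begin{enumerate}
\item $K/k$ is Galois, of degree at most $n$;
\item $L$ lies in a Galois $p$-extension of $K$, and $[L:K]\geq\exp(n^\alpha)$;
\item $K$ and $L$ are Kronecker equivalent over $k$.
\end{enumerate}
\end{corollary}

\begin{remark}
These results are lower bounds only. They fall short of settling Conjecture~\ref{Isb} or the $p$-group case of Conjecture~\ref{NP}, and they do not improve the rate of growth in Proposition~\ref{Spi} for a single function $m_p$. Section~\ref{sec:fixedp} explains where the two constructions stop.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
Groups act on the left. We do not insist on faithful actions. This is harmless, since every element of $p$-power order in a quotient of a finite group lifts to an element of $p$-power order.

The first lemma is well known, and justifies our formulation of Conjecture~\ref{Isb}.

\begin{lemma}\label{largep}
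If $p>b$ and $a\geq1$, then every transitive group of degree $p^ab$ has a $p$-derangement.
\end{lemma}

\begin{proof}
The orbits of a Sylow $p$-subgroup $S$ have lengths divisible by $p^a$, so there are at most $b$ of them and none is a single point. For each orbit, choose a maximal subgroup of $S$ containing a point stabiliser. It is normal, so it contains every element of $S$ with a fixed point in that orbit. These subgroups together contain at most $b|S|/p<|S|$ elements.
\end{proof}

We will lift eigenvectors using the following form of Hensel's lemma. Here $e_1$ is the first standard basis vector.

\begin{lemma}\label{hensel}
Let $R=\F_q[t]/(t^{c+1})$, and let $B\in M_\ell(R)$ have reduction $\bar B$ modulo $t$. Suppose that $\bar Be_1=\lambda_0e_1$, where $\lambda_0$ is a simple root of the characteristic polynomial of $\bar B$. Then $By=\lambda y$ for some $\lambda\in R$ and some $y\in R^\ell$ with $y\equiv e_1\pmod t$.
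\end{lemma}

\begin{proof}
By Hensel's lemma, the characteristic polynomial of $B$ is $(T-\lambda)\psi(T)$, where $\lambda\equiv\lambda_0\pmod t$ and $\psi(\lambda_0)$ is a unit. Put $y=\psi(\lambda_0)^{-1}\psi(B)e_1$. Then $y\equiv e_1\pmod t$, and $(B-\lambda)y=0$ by the Cayley--Hamilton theorem.
\end{proof}

We also need a Lang--Weil estimate with polynomial dependence on the degree.

\begin{fact}[Cafure and Matera, Theorem 5.2 in \cite{CM}]\label{LW}
Let $H\subset\A^{e+1}$ be an absolutely irreducible hypersurface of degree $\delta$ defined over $\F_q$. Then
\[ \bigl|\#H(\F_q)-q^e\bigr|\leq(\delta-1)(\delta-2)q^{e-1/2}+5\delta^{13/3}q^{e-1}. \]
\end{fact}

\section{Proof of Theorem \ref{Thm1}}\label{sec:pf1}
In this section $p$ is odd. Let $W$ be the group, under composition, of the truncated power series
\[ a_0t+a_1t^2+\cdots+a_{p+1}t^{p+2}\in\F_p[t]/(t^{p+3}),\qquad a_0\neq0. \]
Let $N$ be the normal subgroup given by $a_0=1$; this is a finite quotient of the Nottingham group. We have $|N|=p^{p+1}$ and $W/N\cong\F_p^\ast$.

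The classical normal form for a formal diffeomorphism tangent to the identity remains valid at this level of truncation, and gives the following count.

\begin{lemma}\label{classes}
The number $\kappa$ of conjugacy classes of $W$ contained in $N$ is at most $2p^2\tau(p-1)$.
\end{lemma}

\begin{proof}
Let $f=t+at^{i+1}+\cdots$ be a non-identity element of $N$, with $a\neq0$ and $1\leq i\leq p+1$. Let $1\leq j\leq p+1-i$, and put $g=t+\beta t^{j+1}$. Modulo $t^{i+j+2}$ we have
\begin{align*}
f\circ g&\equiv f+\beta t^{j+1}+(i+1)a\beta\,t^{i+j+1},\\
g\circ f&\equiv f+\beta t^{j+1}+(j+1)a\beta\,t^{i+j+1}.
\end{align*}
Since $g^{-1}\equiv t\pmod{t^2}$, it follows that
\begin{equation}\label{conj}
g^{-1}\circ f\circ g\equiv f+(i-j)a\beta\,t^{i+j+1}\pmod{t^{i+j+2}}.
\end{equation}
Now $|i-j|\leq i+j-2\leq p-1$, so $i-j$ is nonzero in $\F_p$ unless $j=i$. We apply \eqref{conj} for $j=1,2,\ldots,p+1-i$ in turn, omitting $j=i$, and each time choose $\beta$ to remove the term in $t^{i+j+1}$. This shows that $f$ is conjugate to
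\[ t+at^{i+1}+\rho\,t^{2i+1} \]
for some $\rho\in\F_p$.

Conjugation by the element $\lambda t$ of $W$ preserves this shape and replaces $a$ by $\lambda^ia$. We may thus take $a$ from a fixed set of $\gcd(i,p-1)$ representatives for $\F_p^\ast$ modulo $i$th powers. Counting the identity as well, we obtain
\begin{equation}\label{kappa}
\kappa\leq1+p\sum_{i=1}^{p+1}\gcd(i,p-1).
\end{equation}
Each divisor $d$ of $p-1$ occurs at most $(p+1)/d$ times in the sum. Hence $\kappa\leq1+p(p+1)\tau(p-1)\leq2p^2\tau(p-1)$.
\end{proof}

Two consecutive powers of $2$ cannot both be congruent to $1$ modulo $p$. We may therefore choose a power $r$ of $2$ such that
\[ \kappa<r\leq4\kappa\qquad\text{and}\qquad p\nmid r(r-1). \]
Let $\Gamma=\AGL_1(r)$, a soluble group of order $r(r-1)$ which acts $2$-transitively on $\F_r$. Form the wreath product
\[ G:=W^{\F_r}\rtimes\Gamma, \]
whose base group consists of the functions $F:\F_r\to W$, with $(\gamma F\gamma^{-1})(u)=F(\gamma^{-1}u)$. The group $G$ is soluble. It acts on
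\[ \Omega:=\{(u,v,w):u,v\in\F_r,\ u\neq v,\ w\in W\} \]
by the rules
\[ F\cdot(u,v,w)=\bigl(u,v,F(u)\,w\,F(v)^{-1}\bigr),\qquad \gamma\cdot(u,v,w)=(\gamma u,\gamma v,w). \]
The action is transitive, because $\Gamma$ is transitive on the pairs $(u,v)$ and the base group is transitive on the last coordinate. Its degree is $p^{p+1}b$, where
\[ b=(p-1)r(r-1)<16p\kappa^2\leq64\,p^5\,\tau(p-1)^2, \]
and $p\nmid b$.

The subgroup $N^{\F_r}$ is normal in $G$, and its index $(p-1)^rr(r-1)$ is prime to $p$. So every element of $p$-power order in $G$ is a function $F:\F_r\to N$. Since $r>\kappa$, there are $u\neq v$ and $w\in W$ with $F(u)=wF(v)w^{-1}$. Then $F$ fixes $(u,v,w)$. Thus $G$ has no $p$-derangement, and $m_p(b)\geq p+2$.

For the last assertion of the theorem we may assume $\varepsilon<1/5$. For large $B$, Bertrand's postulate gives an odd prime $p$ with $B^{1/5-\varepsilon}\leq p\leq2B^{1/5-\varepsilon}$. As $\tau(p-1)=p^{o(1)}$, the corresponding $b$ is at most $B^{1-5\varepsilon+o(1)}$, and hence at most $B$ when $B$ is large. Since $M(b)>p$, the theorem follows.

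\begin{example}
For $p=101$, the sum in \eqref{kappa} is $523$, so $\kappa\leq52824$. The construction works with $r=2^{16}$, and gives
\[ m_{101}(b)\geq103\qquad\text{for}\qquad b=100\cdot2^{16}(2^{16}-1)<101^6. \]
For this prime and arguments below $101^6$, the bound in Proposition~\ref{Spi} never exceeds $26$.
\end{example}

\section{Proof of Theorem \ref{Thm2}: the group}\label{sec:group}
Now let $p$ be any prime. Put $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$; thus $\ell$ is a prime different from $p$, and $\alpha=1/(5\ell^4)$. Let $q$ be a power of $p$, and let $c\geq1$ be an integer satisfying
\begin{equation}\label{cond}
9c^2q^{-1/2}+5(3c)^{13/3}q^{-1}+45c\,q^{-1}<1.
\end{equation}

\subsection{Step 1. The groups $P$ and $A$}
Let $V$ be an $\F_q$-vector space of dimension $\ell^2$, and let
\[ \mathcal{T}:=\F_q\oplus V\oplus V^{\otimes2}\oplus\cdots\oplus V^{\otimes c} \]
be its tensor algebra modulo the terms of degree greater than $c$. The elements
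\[ g=1+g_1+\cdots+g_c,\qquad g_i\in V^{\otimes i}, \]
form a finite $p$-group $P$ under multiplication. The group $\Gamma:=\GL(V)$ acts on $\mathcal T$ by algebra automorphisms, and we put $A:=P\rtimes\Gamma$.

\subsection{Step 2. Evaluation at matrices}
Let $\varphi$ be an $\F_q$-linear map from $V$ to an associative $\F_q$-algebra. For $h\in V^{\otimes i}$, we write $h(\varphi)$ for the image of $h$ under the linear map
\[ v_1\otimes\cdots\otimes v_i\longmapsto\varphi(v_1)\cdots\varphi(v_i). \]
Let $X$ be the set of linear isomorphisms $\varphi:V\to M_\ell(\F_q)$, and let $R=\F_q[t]/(t^{c+1})$. Each $\varphi\in X$ gives a homomorphism
\[ \rho_\varphi:P\longrightarrow\GL_\ell(R),\qquad\rho_\varphi(g)=I+\sum_{i=1}^cg_i(\varphi)t^i, \]
which is the restriction of the algebra homomorphism $\mathcal T\to M_\ell(R)$ sending $v\in V$ to $t\varphi(v)$.

For each $i\geq1$, the map $h\mapsto h(\varphi)$ from $V^{\otimes i}$ to $M_\ell(\F_q)$ is surjective: take all but one of the tensor factors to be $\varphi^{-1}(I)$. Hence
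\begin{equation}\label{image}
\rho_\varphi(P)=I+tM_\ell(R).
\end{equation}

\subsection{Step 3. The action}
Let $Y$ be the set of submodules of $R^\ell$ of the form $Ry$ with $y\equiv e_1\pmod t$. Each has a unique generator with first coordinate $1$, so $|Y|=q^{(\ell-1)c}$. For $g\in P$ and $\gamma\in\Gamma$, and for $(\varphi,\Lambda)$ in $\Omega:=X\times Y$, we define
\[ g\cdot(\varphi,\Lambda)=(\varphi,\rho_\varphi(g)\Lambda),\qquad\gamma\cdot(\varphi,\Lambda)=(\varphi\circ\gamma^{-1},\Lambda). \]
Since $\rho_{\varphi\circ\gamma}(g)=\rho_\varphi(\gamma(g))$, these rules define an action of $A$ on $\Omega$.

The group $\Gamma$ acts freely and transitively on $X$, and by \eqref{image} the group $P$ is transitive on each set $\{\varphi\}\times Y$. So $A$ is transitive on $\Omega$, the stabiliser $U$ of a point lies in $P$, and
\begin{equation}\label{indices}
|A:P|=|\GL(V)|<q^{\ell^4},\qquad|P:U|=q^{(\ell-1)c}.
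\end{equation}
That $U$ is an $A$-covering subgroup of $P$ is the content of the next proposition, whose proof we postpone to Section~\ref{sec:fixed}.

\begin{proposition}\label{cover}
If \eqref{cond} holds, then every element of $P$ fixes a point of $\Omega$.
\end{proposition}

\subsection{Step 4. The choice of parameters}
Given a large $n$, let $q$ be the largest power of $p$ with $q^{\ell^4}\leq n$, and let $c=\lceil q^{1/5}\rceil$. The three terms in \eqref{cond} are $O(q^{-1/10})$, $O(q^{-2/15})$ and $O(q^{-4/5})$, so \eqref{cond} holds when $n$ is large. We have $q>n^{1/\ell^4}/p$. By \eqref{indices}, $|A:P|\leq n$ and
\[ \log|P:U|\geq q^{1/5}\log q\geq n^{\alpha}p^{-1/5}\log q, \]
which is at least $n^\alpha$ once $\log q\geq p^{1/5}$. Theorem~\ref{Thm2} thus follows from Proposition~\ref{cover}.

\section{Proof of Theorem \ref{Thm2}: the fixed points}\label{sec:fixed}
Let $\F$ be an algebraic closure of $\F_q$, and put $e=\ell^4$. After choosing a basis of $V$, we identify a linear map $\varphi:V\to M_\ell(\F)$ with an $\ell^2$-tuple of matrices, that is, with a point of $\A^e(\F)$. For $h\in V^{\otimes i}$, the entries of $h(\varphi)$ are then forms of degree $i$ on $\A^e$, with coefficients in $\F_q$.

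We say that $h$ is \textbf{central} if $h(\varphi)$ is a scalar matrix (possibly zero) for every $\varphi\in\A^e(\F)$.

\begin{lemma}\label{irred}
If $h\in V^{\otimes i}$ is not central, then the polynomial
\[ \chi(T,\varphi):=\det\bigl(T\cdot I-h(\varphi)\bigr) \]
in $e+1$ variables is irreducible over $\F$, and its discriminant with respect to $T$ is not identically zero.
\end{lemma}

\begin{proof}
As $\chi$ is monic in $T$, its irreducible factors over $\F$ may be taken monic in $T$, of positive degree in $T$. Let $\chi_1$ be one of them. The group $\GL_\ell(\F)$ acts on $\A^e$ by simultaneous conjugation. It fixes $\chi$, and so permutes these factors. The stabiliser of $\chi_1$ is a closed subgroup of finite index in a connected group, hence is the whole group. Thus the coefficients of $\chi_1$, as a polynomial in $T$, are invariant under conjugation. This invariance is a polynomial identity, so it persists over every extension field of $\F$.

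We now specialise $\varphi$ to a point coming from a division algebra. Let $E=\F(u,v)$ be a rational function field, and let $\zeta\in\F$ be a primitive $\ell$th root of unity. Let $D$ be the central simple $E$-algebra of degree $\ell$ generated by $x$ and $y$ subject to
\[ x^\ell=u,\qquad y^\ell=v,\qquad yx=\zeta xy. \]
It is a central localisation of the skew polynomial ring over $\F$ in $x$ and $y$, so it has no zero divisors, and it is therefore a division algebra. It is split by the Galois extension $E'=E(u^{1/\ell})$. Fix an embedding $\iota:D\to M_\ell(E')$ which induces an isomorphism $D\otimes_EE'\cong M_\ell(E')$.

Since $E$ is infinite, the tuples with entries in $\iota(D)$ are Zariski dense in $\A^e$ over $E'$. The condition that $h(\varphi)$ be scalar defines a proper closed subset. So there is a linear map $\psi:V\to D$ such that $h(\psi)\notin E$. Put $\varphi_0=\iota\circ\psi$.

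For $\sigma\in\Gal(E'/E)$, the embeddings $\iota$ and $\sigma\circ\iota$ are conjugate under $\GL_\ell(E')$, by the Skolem--Noether theorem. The tuples $\varphi_0$ and $\sigma(\varphi_0)$ are therefore simultaneously conjugate. It follows that every invariant polynomial with coefficients in $\F$ takes a value in $E$ at $\varphi_0$. In particular, $\chi_1(T,\varphi_0)$ is a monic factor of $\chi(T,\varphi_0)$ in $E[T]$.

But $\chi(T,\varphi_0)$ is the reduced characteristic polynomial of $h(\psi)\in D$. The degree of the field $E(h(\psi))$ over $E$ divides the prime $\ell$ and is not $1$, so this polynomial is irreducible over $E$. Hence $\chi_1$ has degree $\ell$ in $T$, and $\chi_1=\chi$. Finally, an irreducible polynomial of prime degree $\ell\neq p$ is separable, so the discriminant of $\chi$ does not vanish at $\varphi_0$.
\end{proof}

\begin{lemma}\label{simple}
Assume \eqref{cond}. Let $1\leq i\leq c$, and suppose that $h\in V^{\otimes i}$ is not central. Then there is $\varphi\in X$ such that $h(\varphi)e_1=\lambda_0e_1$, where $\lambda_0\in\F_q$ is a simple root of the characteristic polynomial of $h(\varphi)$.
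\end{lemma}

\begin{proof}
By Lemma~\ref{irred}, the equation $\chi=0$ defines an absolutely irreducible hypersurface $H\subset\A^{e+1}$ over $\F_q$. Its degree is at most $\ell i\leq3c$, so Fact~\ref{LW} gives
\[ \#H(\F_q)\geq q^e-9c^2q^{e-1/2}-5(3c)^{13/3}q^{e-1}. \]

Let $\Delta(\varphi)$ be the product of the discriminant of $\chi$ with the determinant of $\varphi$, the latter being regarded as an $\ell^2\times\ell^2$ matrix. By Lemma~\ref{irred}, $\Delta$ is a nonzero polynomial. Its degree is at most $\ell(\ell-1)i+\ell^2\leq15c$, so it has at most $15c\,q^{e-1}$ zeros in $\A^e(\F_q)$. Above each of them lie at most $\ell\leq3$ points of $H$. Thus $\Delta$ vanishes at no more than $45c\,q^{e-1}$ points of $H(\F_q)$.

By \eqref{cond}, there is a point $(\lambda_0,\varphi)\in H(\F_q)$ with $\Delta(\varphi)\neq0$. Then $\varphi\in X$, and $\lambda_0$ is a simple root of the characteristic polynomial of $h(\varphi)$. Conjugating $\varphi$ by an element of $\GL_\ell(\F_q)$ keeps it in $X$ and conjugates $h(\varphi)$ by the same element. We may therefore arrange that $e_1$ is an eigenvector for $\lambda_0$.
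\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Let $g=1+g_1+\cdots+g_c\in P$. If every $g_i$ is central, then $\rho_\varphi(g)$ is scalar for every $\varphi\in X$, and $g$ acts trivially on $\Omega$.

Otherwise, let $i$ be least such that $g_i$ is not central, and choose $\varphi\in X$ by applying Lemma~\ref{simple} to $h=g_i$. The matrices $g_j(\varphi)$ with $j<i$ are scalar, so
\[ \rho_\varphi(g)=zI+t^iB,\qquad\text{where } z\in1+tR\ \text{ and }\ B=\sum_{j=i}^cg_j(\varphi)t^{j-i}. \]
The reduction of $B$ modulo $t$ is $g_i(\varphi)$. Lemma~\ref{hensel} gives $y\equiv e_1\pmod t$ and $\lambda\in R$ with $By=\lambda y$. Then $\rho_\varphi(g)y=(z+t^i\lambda)y$, and $z+t^i\lambda$ is a unit of $R$. Hence $g$ fixes the point $(\varphi,Ry)$ of $\Omega$.
\end{proof}

\section{Proof of Corollary \ref{Cor}}\label{sec:cor}
Take $A$, $P$ and $U$ from Theorem~\ref{Thm2}. Embedding $A$ in a symmetric group, and realising the latter as a Galois group over $\mathbb{Q}$, we obtain a Galois extension of number fields $k'/k$ with group $A$. Let $K$ and $L$ be the fixed fields of $P$ and $U$. Statements (1) and (2) are then immediate.

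Let $\mathfrak p$ be a prime of $k$ unramified in $k'$. It has a factor of residue degree one in $K$ if and only if its Frobenius class lies in $P$, and it has one in $L$ if and only if this class meets $U$. The two conditions agree, because $U$ is an $A$-covering subgroup of~$P$. This proves (3).

\section{Isbell's conjecture for a fixed prime}\label{sec:fixedp}
Neither construction gives a polynomial lower bound for $m_p$ with $p$ fixed.

In Section~\ref{sec:pf1}, the coefficient $i-j$ in \eqref{conj} vanishes whenever $j\equiv i\pmod p$. If the series are truncated far beyond degree $p$, the argument of Lemma~\ref{classes} leaves one coefficient in every $p$ unnormalised. The resulting bound on the number of classes is then exponential in the length of the truncation.

In Section~\ref{sec:group}, the group $P$ contains no derangement, but $p$ divides $|\Gamma|$. As $\Gamma$ acts freely on $X$, its elements of order $p$ are $p$-derangements of $\Omega$. A version of Theorem~\ref{Thm2} with $|A:P|$ prime to $p$ would answer the following question positively; we have not been able to prove one.

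\begin{question}
Fix a prime $p$. Is there $\beta>0$ such that $m_p(b)\geq b^{\beta}$ for infinitely many $b$?
\end{question}

\end{document}
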